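\documentclass[12pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\TLC}{\mathcal{TLC}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\JW}{\mathrm{JW}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\cu}{\mathrm{cup}}
\newcommand{\ida}{\mathfrak{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\id}{id}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\title[Temperley-Lieb categorifications in every type]{Diagrammatic Temperley-Lieb Categorifications in Every Type and Every Characteristic}
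\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elias categorified the Temperley-Lieb algebra of type $A$ by a category of planar graphs. We show that a signed version of his category categorifies the generalized Temperley-Lieb algebra of every Coxeter system, in every characteristic. It is a monoidal supercategory given by generators and relations, and in finite simply-laced types its Hom spaces categorify the Jones trace. We also compute the Grothendieck ring of the unsigned category in every type and characteristic. It is the quotient of the Temperley-Lieb algebra by certain products of commuting generators, which are detected by permanents.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A categorification is easiest to use when its morphisms are presented by generators and relations, because an action can then be constructed by checking a list of identities. For the Hecke algebra, such presentations are due to Elias and Khovanov \cite{EK}, Libedinsky \cite{Lib}, and Elias and Williamson \cite{EW}. In \cite{E}, Elias divided the type $A_n$ category by its six-valent vertices. He proved, over a field of characteristic not dividing $2(n+1)$, that the quotient is Krull-Schmidt and categorifies the Temperley-Lieb algebra.

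Every Coxeter system $(W,S)$ has a generalized Temperley-Lieb algebra $\TL$, with generators $u_s$ and a basis indexed by the fully commutative elements \cite{Gra,Fan}. Elias's construction makes sense for all of them, and he showed that it succeeds for dihedral groups \cite{E2}. For the geometric realization over $\mathbb{R}$, its success amounts to a compatibility between $\TL$ and the Kazhdan-Lusztig basis. This was studied for finite and affine groups by Green and Losonczy \cite{GL} and by Shi \cite{Shi}, and it fails already in type $D_4$.

In this paper we repair the construction, and we determine exactly how the original fails. We define two categories $\TLC_1^+$ and $\TLC_1^-$. In both, there is an object $U_x$ for each word $x$ in $S$. Morphisms are spanned by collections of planar graphs, one for each $s\in S$, where the graphs of noncommuting generators are disjoint. The \emph{even} category $\TLC_1^+$ is the direct generalization of Elias's, and its regions are decorated by polynomials. In the \emph{odd} category $\TLC_1^-$ the regions are decorated by an exterior algebra, half of the vertices anticommute, and a double dot vanishes beside a line of its own color. We write $\TLC^\pm$ for the graded Karoubi envelopes.

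The base field $\Bbbk$ may have any characteristic. We only require that it contain a root of the minimal polynomial of $4\cos^2(\pi/m_{st})$ for each finite $m_{st}$, which is no condition when $W$ is crystallographic.

In the even category, each pair $s,t$ with $3\le m_{st}<\infty$ forces a polynomial $y_{st}$ to vanish. For balanced realizations it is the product of the $m_{st}$ positive roots of the dihedral subgroup. Call a set $A$ of commuting generators \emph{obstructed} if, for some such pair and some $w\in W$,
\begin{equation}\label{obstructed}
|A|=m_{st}\qquad\text{and}\qquad \partial_A(w\,y_{st})\ne0 .
\end{equation}
Here $\partial_A$ is the product of the Demazure operators of $A$. Its value on a product of $|A|$ linear forms is the permanent of their pairings with the coroots of $A$. A word is \emph{obstructed} if, after commutations, it contains the letters of an obstructed set consecutively. Most of our work goes into the following statement.

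\begin{lemma}\label{mainlemma}
Let $x$ be a reduced word for a fully commutative element. In $\TLC_1^-$, the identity of $U_x$ is not a sum of morphisms factoring through shorter words. In $\TLC_1^+$ the same is true if $x$ is unobstructed, and $U_x=0$ otherwise.
\end{lemma}

Both main theorems follow from it.

\begin{thm}\label{oddtheorem}
For every Coxeter system of finite rank, in every characteristic, $\TLC^-$ is Krull-Schmidt and $u_s\mapsto[U_s]$ is an isomorphism from $\TL$ to its Grothendieck ring. Up to shifts, its indecomposable objects are indexed by the fully commutative elements of $W$.
\end{thm}

\begin{thm}\label{eventheorem}
For every Coxeter system of finite rank, in every characteristic, $\TLC^+$ is Krull-Schmidt and its Grothendieck ring is
\[
\TL\Big/\Big(\prod\nolimits_{s\in A}u_s\ :\ A\text{ obstructed}\Big).
\]
Up to shifts, its indecomposable objects are indexed by the unobstructed fully commutative elements.
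\end{thm}

For simply-laced graphs we decide when obstructed sets exist (Proposition \ref{classification}); the answer includes an exceptional family in characteristic $3$. Elias's theorem also says that in type $A$ no idempotents need to be adjoined, and his proof computes all Hom spaces. The odd category extends both features to types $D$ and $E$.

\begin{prop}\label{ADE}
Let $W$ have type $A_n$, $D_n$ or $E_n$, with $n$ arbitrary. The graded additive closure of $\TLC^-_1$ is idempotent-closed, and its indecomposables are the shifts of the $U_x$ with $x$ fully commutative. If $W$ is finite and the simple roots are linearly independent, the graded dimensions of all Hom spaces are given by a rescaling of the Jones trace.
\end{prop}

For general $W$ we do not obtain a closed formula for the Hom spaces.

Several ideas are borrowed. The use of exterior algebras comes from odd Khovanov homology \cite{ORS}, our parity convention is modeled on Putyra's \cite{Pu}, and the language is that of Brundan and Ellis \cite{BE}. Related odd categories in type $A$ appear in \cite{KPV,SV}. Our treatment of graphs on a punctured strip adapts the method of \cite{E}. The role of the prime $2$ in type $D_4$ is visible in an example of Braden; see \cite{HW}. A different, bimodule-theoretic approach to type $A$ is due to Gobet \cite{Go}.

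Section \ref{sec-prelim} fixes notation. Section \ref{sec-quotient} defines the categories, deduces the theorems from Lemma \ref{mainlemma}, and then proves the lemma. Section \ref{sec-simply} treats simply-laced types. The main theorems use two substantial outside results: Hazi's theorem on Jones-Wenzl projectors and, in the even case only, the double leaves theorem for right-angled groups.

\section{Preliminaries}\label{sec-prelim}

\begin{notation}
Let $(W,S)$ be a Coxeter system with $S$ finite. Elements of $S$ are \emph{colors}. Distinct colors are \emph{adjacent} if $m_{st}\ge3$ and \emph{distant} if $m_{st}=2$. For $K\subset S$, let $K^\perp$ be the set of colors distant from all of $K$. A \emph{commuting set} is a set of pairwise distant colors. For a fixed adjacent pair, $w(n)$ is the word $sts\cdots$ of length $n$.

Two words are \emph{equivalent} if they differ by exchanges of neighboring distant letters. A \emph{factor} is a consecutive subword. A word is \emph{tight} if no equivalent word has a factor $ss$. In a tight word, any two equal letters have a letter of adjacent color between them. A tight word is \emph{fully commutative} if no equivalent word has a factor $w(m_{st})$ with $3\le m_{st}<\infty$. Equivalence classes of such words correspond to the fully commutative elements of $W$ \cite{St}.

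The \emph{heap order} $\prec$ on the positions of a word is generated by $i\prec j$ whenever $i<j$ and the two colors are equal or adjacent. Any convex set of positions, in particular any antichain, becomes a factor in some equivalent word.
\end{notation}

\subsection{The Temperley-Lieb algebra}

Write $[2]=v+v^{-1}$. The $\mathbb{Z}[v,v^{-1}]$-algebra $\TL$ has generators $u_s$, and $u_x$ denotes the monomial of a word $x$. The relations are $u_s^2=[2]u_s$, commutation of distant generators, and
\begin{equation}\label{TLrel}
\sum_{0\le 2j<m}(-1)^j\binom{m-1-j}{j}u_{w(m-2j)}=0
\end{equation}
for each ordered pair with $3\le m=m_{st}<\infty$. By induction on length, the fully commutative monomials span $\TL$.

\subsection{Realizations}

Fix a sign $\sigma=\pm1$, with $+$ called even and $-$ called odd. Let $\Psi_m\in\mathbb{Z}[X]$ be the minimal polynomial of $4\cos^2(\pi/m)$.

\begin{defn}
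A \emph{realization} is a finite-dimensional $\Bbbk$-vector space $V$ with nonzero $\alpha_s\in V$ and $\alpha_s^\vee\in V^*$, such that the scalars $a_{st}=\langle\alpha_s^\vee,\alpha_t\rangle$ satisfy
\[
a_{ss}=1+\sigma,\qquad a_{st}=0\ \text{ if }m_{st}=2,\qquad \Psi_{m_{st}}(\sigma a_{st}a_{ts})=0\ \text{ if }3\le m_{st}<\infty .
\]
\end{defn}

Realizations of both signs exist by our assumption on $\Bbbk$, and our theorems hold for all of them. In the simply-laced odd case one may take the skew-symmetric adjacency matrix of an orientation of the Coxeter graph.

If $\sigma=+$, let $R=\mathrm{Sym}(V)$, let $s$ act on $V$ by $f\mapsto f-\langle\alpha_s^\vee,f\rangle\alpha_s$, and put $\partial_s=(1-s)/\alpha_s$. If $\sigma=-$, let $R=\Lambda(V)$, let $W$ act trivially, and let $\partial_s$ be contraction with $\alpha_s^\vee$. In both cases $V$ has degree $2$, and $R_+$ is the ideal of positive degree elements. The operator $\partial_s$ equals $\alpha_s^\vee$ on $V$ and satisfies a twisted Leibniz rule. For a commuting set $A$, the product $\partial_A=\prod_{s\in A}\partial_s$ is defined up to sign.

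\subsection{Jones-Wenzl projectors}

The two-colored Temperley-Lieb category $\mathbb{T}(\delta_1,\delta_2)$ of \cite{E2} has objects $n\ge0$, and crossingless matchings form a basis of its morphisms. It is generated by $\cu_i\colon n-2\to n$ and $\cp_i\colon n\to n-2$, for $1\le i<n$, with the following relations. First, $\cp_{i\pm1}\cu_i=1$. Second, $\cp_i\cu_i$ is $\delta_1$ for odd $i$ and $\delta_2$ for even $i$. Third, cups and caps on disjoint strands commute, the index of the right-hand one changing by $2$.

Suppose that $\Psi_m(\delta_1\delta_2)=0$. This polynomial divides the two-colored quantum binomial coefficients of $m$ over $j$, for $0<j<m$. By Hazi \cite[Theorem B]{Ha}, their vanishing implies that the Jones-Wenzl projector $\JW_{m-1}\in\End(m-1)$ exists and is rotatable. Thus it is an idempotent in which the identity has coefficient $1$, it is killed by all caps and cups, and its left and right partial traces vanish.

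In the Grothendieck group of the Karoubi envelope of $\mathbb{T}$, the image of $\JW_{m-1}$ has class
\begin{equation}\label{JWclass}
\sum_{0\le2j<m}(-1)^j\binom{m-1-j}{j}\,\langle m-1-2j\rangle ,
\end{equation}
where $\langle n\rangle$ is the class of the object $n$. Indeed, let $c_i(X)$ be the dimension of $\Hom(i,X)$ modulo maps factoring through objects smaller than $i$. The classes $\langle n\rangle$ span, and the matrix $c_i(n)$ is unitriangular and independent of $\delta_1,\delta_2$. The image of the projector has $c_{m-1}=1$ and all other $c_i=0$. So its class is given by the same Chebyshev formula as for generic parameters.

\section{The Quotient Categories $\TLC^\pm$}\label{sec-quotient}

\subsection{A motivating calculation}

In Elias's category the polynomial $y=\alpha_s\alpha_t(\alpha_s+\alpha_t)$ vanishes whenever $m_{st}=3$. In type $D_4$, let $t$ be the central color and $s,u,u'$ the others. Open a bubble in each strand of the identity of $U_sU_uU_{u'}$, and place $y$ inside all three. The result is the identity times $\partial_s\partial_u\partial_{u'}(y)=4$. Hence this object is zero unless $2=0$, although $u_su_uu_{u'}\neq0$ in $\TL$.

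The number $4$ is the permanent of a $3\times3$ matrix whose columns are indexed by $\alpha_s$, $\alpha_t$ and $\alpha_s+\alpha_t$. If the roots anticommuted we would get its determinant, which is zero. This suggests the definition below.

\subsection{Diagrammatic definition}

\begin{defn}
Let $\D^\sigma$ be the graded monoidal category (a supercategory, if $\sigma=-$) generated by objects $U_s$ and the following morphisms:
\begin{itemize}
\item \emph{dots} $\eta\colon\one\to U_s$ and $\varepsilon\colon U_s\to\one$, of degree $1$;
\item a \emph{merge} $\mu\colon U_sU_s\to U_s$ and a \emph{split} $\Delta\colon U_s\to U_sU_s$, of degree $-1$;
\item \emph{crossings} $U_sU_t\to U_tU_s$ for distant $s,t$, of degree $0$;
\item \emph{boxes} $f\colon\one\to\one$ for $f\in V$, of degree $2$.
\end{itemize}
If $\sigma=-$, then $\eta$, $\mu$ and the boxes are odd and the other generators are even. This means that exchanging the heights of two odd generators costs a sign.

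We impose that the boxes extend to an algebra map $R\to\End(\one)$, that opposite crossings are inverse, and that a strand slides over any dot, merge, split or crossing whose colors are distant from its own. For each color $s$ we impose
\begin{gather}
(\varepsilon\ot1)\Delta=1=(1\ot\varepsilon)\Delta,\qquad(\Delta\ot1)\Delta=(1\ot\Delta)\Delta,\label{coalg}\\
\mu(\eta\ot1)=1=\sigma\mu(1\ot\eta),\qquad\mu(\mu\ot1)=\sigma\mu(1\ot\mu),\label{alg}\\
(\mu\ot1)(1\ot\Delta)=\Delta\mu=(1\ot\mu)(\Delta\ot1),\label{frob}\\
\mu\Delta=0,\label{needle}\\
1\ot f-s(f)\ot1=\partial_s(f)\,\eta\varepsilon\qquad(f\in V),\label{force}\\
\varepsilon\eta=\alpha_s .\label{barbell}
\end{gather}
If $\sigma=-$ we also impose
\begin{equation}\label{oddrel}
\alpha_s\ot 1_{U_s}=0 .
\end{equation}
\end{defn}

The category $\D^+$ is the diagrammatic Hecke category \cite{EW} of the right-angled group obtained by replacing each $m_{st}\ge3$ with $\infty$.

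We draw morphisms as graphs in a strip, read from bottom to top. Components, paths and cycles always have a single color. A component is \emph{closed} if it misses the boundary. A \emph{forest} is a diagram without cycles; it may contain boxes. The relations \eqref{coalg}--\eqref{frob} and the crossing relations each equate one diagram with plus or minus another. So the usual graphical moves hold up to sign in both categories:
\begin{enumerate}
\item[(a)] The graph of one color may be isotoped, provided it avoids boxes and adjacent colors, and may be changed by unit and associativity moves. In particular, a hanging tree can be erased, and a closed tree of color $s$ contracts to a box $\alpha_s$.
\item[(b)] A box $g\in R$ can be \emph{forced} across an edge of color $s$. It becomes $s(g)$, and there is an extra term in which the edge is broken and the box is $\partial_sg$.
\item[(c)] A cycle of color $s$ enclosing only a box $g$ can be broken, replacing $g$ by $\partial_sg$. In particular, an empty cycle is zero.
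\end{enumerate}
The object $U_s$ is self-dual. Choose $\rho\in V$ with $\partial_s\rho=1$. Forcing $\rho$ across the middle edge in \eqref{frob} gives
\begin{equation}\label{decomp}
1_{U_sU_s}=(1\ot\rho\ot1)\Delta\mu-\sigma\Delta\mu(1\ot s\rho\ot1).
\end{equation}
With (c), this shows that $U_sU_s\cong U_s\{1\}\oplus U_s\{-1\}$, up to parity.

Now fix $s,t$ with $3\le m=m_{st}<\infty$. On the letters $i,i+1,i+2$ of an alternating word, put
\[
\cp_i=\mu(1\ot\varepsilon\ot1),\qquad\cu_i=(1\ot\eta\ot1)\Delta .
\]
By \eqref{needle}--\eqref{barbell}, $\cp_i\cu_i$ is $a_{st}$ for odd $i$ and $a_{ts}$ for even $i$. By \eqref{alg}, $\cp_{i+1}\cu_i=1$ and $\cp_{i-1}\cu_i=\sigma$. The commutation relations of $\mathbb{T}$ hold with a factor $\sigma$, by the interchange law and \eqref{coalg}--\eqref{frob}. After multiplying $\cp_i$ by $\sigma^{\lfloor i/2\rfloor}$ and $\cu_i$ by $\sigma^{\lfloor(i+1)/2\rfloor}$, we therefore obtain a functor
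\begin{equation}\label{functor}
\mathbb{T}(\sigma a_{st},a_{ts})\longrightarrow\D^\sigma,\qquad n\longmapsto U_{w(n+1)} .
\end{equation}
Let $e_{st}\in\End(U_{w(m)})$ be the image of $\JW_{m-1}$. For example, $e_{st}=1-a_{st}^{-1}\cu_1\cp_1$ when $m=3$.

\begin{defn}
Let $J$ be the monoidal ideal generated by all the $e_{st}$, and put $\TLC_1^\sigma=\D^\sigma/J$. Let $\TLC^\sigma$ be obtained by adjoining grading shifts, direct sums, and images of degree $0$ idempotents. If $\sigma=-$, we also adjoin parity shifts, use even idempotents, and let the parity shift act trivially on the Grothendieck ring.
\end{defn}

\begin{remark}
In type $A$, with the usual realization, $\TLC_1^+$ is the category of \cite{E}. More generally, for a balanced realization of a group without parabolic subgroups of type $H_3$, it is the Hecke category of $W$ modulo the $2m$-valent vertices with $m\ge3$. In that quotient the Jones-Wenzl relation becomes $e_{st}=0$, and the other relations involving these vertices become $0=0$.
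\end{remark}

Under \eqref{functor}, a crossingless matching in $\End(m-1)$ becomes, up to sign, a forest with one tree for each of its $m$ regions. The two leftmost boundary points always lie on one tree, as do the two rightmost. Pull a trivalent vertex out on each side. This writes $e_{st}$ as a fixed diagram surrounding a disk. We call the contents of the disk $\JW$. It is a combination of forests with $m$ trees each, and it has $2m-2$ \emph{legs}, colored alternately $s$ and $t$. It generates the same ideal as $e_{st}$, since the two vertices can be removed with dots. All its terms have the same parity, so a move outside the disk multiplies them all by the same sign.

The properties of the projector translate as follows:
\begin{equation}\label{killed}
\text{dotting any leg of $\JW$ and merging its two neighbors gives $0$.}
\end{equation}
For the top and bottom legs, this says that caps and cups kill the projector. For the two side legs, it is the vanishing of the partial traces. On the left side one uses the functor \eqref{functor} for the pair $(t,s)$. It sends $1\ot\JW_{m-1}$ to $1\ot e_{st}$, because the projector is unchanged when both loop values and all the elements $\cu_i\cp_i$ are multiplied by $\sigma$.

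For $\sigma=+$, let $y=y_{st}$ be the result of dotting every leg of $\JW$. It is a form of degree $m$ in $\alpha_s$ and $\alpha_t$, and is divisible by both. This is the polynomial meant in \eqref{obstructed}. For its description as a product of roots, which we need only in the evident case $m=3$, see \cite{E2,EW2}.

\begin{lemma}\label{legs}
The following hold, and also hold with $s$ and $t$ exchanged.
\begin{enumerate}
\item Merging two $s$-legs of $\JW$ over a stretch of dotted legs gives $0$.
\item Dot all the $t$-legs of $\JW$. If $\sigma=-$, the result is $0$. If $\sigma=+$, it is a tree joining all the $s$-legs, together with the box $\pm z$, where $z=y/\alpha_s$. Moreover $\partial_sz=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\varphi$ has two neighboring outputs of color $s$, and that $\mu\varphi=0$. Apply \eqref{decomp} to $\varphi$, and force $s\rho$ to the left in the surviving term. This gives $\varphi=\pm\Delta(\varepsilon\ot1)\varphi$.

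Now take a stretch of legs $s,t,s,\dots,t,s$ and dot its $t$-legs. By \eqref{killed}, we may apply the last identity to each pair of successive $s$-legs in turn. Up to sign, we obtain $\JW$ with the whole stretch dotted except for its last leg, followed by a tree which splits that leg. Dotting the inner outputs of the tree and merging the outer two produces $\mu\Delta=0$. This proves (1).

For (2), use a stretch containing all the $s$-legs. When all legs but one $s$-leg are dotted, each term is $\eta$ times a product of $m-1\ge2$ boxes $\alpha_s$ or $\alpha_t$. For $\sigma=-$ this vanishes, by \eqref{oddrel} and $\alpha_t^2=0$. For $\sigma=+$ the sum is $z\eta$. In that case, merge the first and last $s$-legs over the remaining $t$-leg, which encloses $z$, and dot all outputs. By (c) and \eqref{killed}, $\alpha_s\partial_sz=0$ in $\End(\one)=R$.
\end{proof}

\subsection{Reductions}

A \emph{punctured diagram} is a diagram with a distinguished disk $Z$ filled by some $\JW$. Punctured diagrams span $J$. Their components and cycles are understood to be those of the part outside $Z$. A \emph{ring} is a cycle enclosing $Z$. We call a punctured diagram \emph{reduced} if:
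\begin{itemize}
\item every cycle is a ring, and no component contains two cycles;
\item the components containing legs are trees, with one leg each.
\end{itemize}

\begin{prop}\label{reduction}
In $\D^\sigma$, every punctured diagram is a linear combination of reduced ones. Every ordinary diagram is a linear combination of forests, in which two boundary points are connected only if they were connected originally.
\end{prop}

\begin{proof}
We use induction on the total first Betti number $b$, computed after gluing the legs of each color to a point. Call a \emph{lens} either the disk bounded by a cycle which is not a ring, or the disk enclosed between $Z$ and a path joining two legs.

Suppose there is a lens. Choose a minimal one $\Omega$, bounded by a cycle or path $\gamma$ of color $u$. By minimality, whatever lies inside $\Omega$ and has color equal or adjacent to $u$ consists of trees. Each is closed, or hangs from one point of $\gamma$, or hangs from one leg. By (a), these become boxes, disappear, or become dots on legs.

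Now force the boxes out of $\Omega$. They cross only edges distant from $u$, and then $\gamma$. Breaking an edge never raises $b$, and breaking $\gamma$ lowers it. In the terms where $\gamma$ is intact, shrink it past the distant edges. We obtain an empty cycle, or a merge over dotted legs. These vanish by (c) and Lemma \ref{legs}(1).

Suppose a component contains two cycles. Associativity moves along a path between them make two cycles share an edge, without changing $b$. One of the three cycles in the resulting theta graph does not enclose $Z$. So there is a lens, and the previous step applies.

Finally, suppose that neither step applies, but a leg is joined by a path to a ring $\gamma$, say of color $s$. No other ring of equal or adjacent color lies inside $\gamma$, since it would meet that path. So all the other legs end in trees inside $\gamma$, and become dotted. If $\sigma=-$, the diagram vanishes by Lemma \ref{legs}(2). If $\sigma=+$, clear the region between $Z$ and $\gamma$ as above. When $\gamma$ stays intact it ends up enclosing only $z$, and $\partial_sz=0$.

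For an ordinary diagram only the first step is needed, and it never joins two components.
\end{proof}

Call an ordinary diagram \emph{straight} if every component which meets the boundary has exactly one point on the bottom and one on the top.

\begin{lemma}\label{forests}
Let $D\colon U_x\to U_{x'}$ be a diagram, with $x$ and $x'$ tight.
\begin{enumerate}
\item If $D$ is not straight, some component meets only one side of the strip. If $D$ is also a forest, some component contracts to a dot on the boundary.
\item If $D$ is a straight forest, then $x$ and $x'$ are equivalent. If $x=x'$, then $D\equiv\pm g\cdot\id$ modulo diagrams with a boundary dot. Here $g$ is a product of $W$-translates of the boxes of $D$, closed trees being counted as boxes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If no component has two points on one side, some component has a single boundary point. Otherwise, choose two connected points on one side, as close together as possible. Between them is a letter of adjacent color. Its component is trapped by the connecting path, so by minimality it has a single boundary point.

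(2) Contract the closed trees and erase the hanging ones, so that only arcs and boxes remain. Force the boxes to the left; each broken term has a boundary dot. The arc starting at the first letter of $x$ has all arcs of equal or adjacent color on its right. Hence its upper endpoint is preceded only by distant letters, and can be commuted to the front of $x'$. The arc can then be pulled to the left edge of the strip. Continue by induction.
\end{proof}

\subsection{Using the main lemma}

\begin{proof}[Proof of Theorems \ref{oddtheorem} and \ref{eventheorem}, assuming Lemma \ref{mainlemma}]
By \eqref{decomp}, every $U_x$ is a sum of shifts of tight words. Proposition \ref{reduction}, Lemma \ref{forests} and induction on length now show that Hom spaces are finitely generated over $R$. They are thus finite-dimensional in each degree, and $\TLC^\sigma$ is Krull-Schmidt.

Work in $\TLC^\sigma$ modulo morphisms factoring through words of length less than $\ell$, and let $x,x'$ have length $\ell$. The object $U_x$ becomes zero if $x$ is not fully commutative. This follows from \eqref{decomp}, and from the fact that $1-e_{st}$ is a sum of maps factoring through shorter words. Lemma \ref{mainlemma} says which of the remaining $U_x$ survive. By Lemma \ref{forests}, $\End(U_x)$ becomes a quotient of $R$, and $\Hom(U_x,U_{x'})$ becomes zero unless $x$ and $x'$ are equivalent.

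An indecomposable object dies in this quotient exactly when it is a shifted summand of a shorter word. So each surviving $U_x$ has exactly one new indecomposable summand, and it occurs once. This summand is not isomorphic to a nonzero grading shift of itself, nor to a shift of the new summand of an inequivalent word. These summands therefore classify the indecomposables. By unitriangularity, the surviving $[U_x]$, one for each equivalence class, form a basis of the Grothendieck ring.

The elements $[U_s]$ satisfy the relations of $\TL$. In particular, \eqref{TLrel} follows from \eqref{JWclass}, \eqref{functor} and $e_{st}=0$. For $\sigma=-$, the resulting map sends the spanning set of fully commutative monomials to a basis, so it is an isomorphism. For $\sigma=+$, it factors through the quotient in Theorem \ref{eventheorem}. That quotient is spanned by the unobstructed fully commutative monomials, which are again sent to a basis.
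\end{proof}

\subsection{The top coefficient}

So far nothing shows that $\D^-$ is nonzero. For a tight word $x$, put $R_x=R$ if $\sigma=+$, and $R_x=R/(\alpha_s: s\text{ occurs in }x)$ if $\sigma=-$.

\begin{prop}\label{top}
There is a left $R$-linear map $\chi_x\colon\End_{\D^\sigma}(U_x)\to R_x$ which sends the identity to $1$ and vanishes on all diagrams that are not straight.
\end{prop}

Note that a diagram factoring through a shorter word cannot be straight.

\begin{proof}[Proof for $\sigma=+$]
The word $x$ is reduced in the right-angled group. By the double leaves theorem \cite[\S6]{EW}, as completed in \cite{EW2}, the quotient of $\End(U_x)$ by maps factoring through shorter words is free over $R$ on the identity. Let $\chi_x$ be the coefficient of the identity. A diagram that is not straight has a component meeting only one side. So do the forests to which it reduces, and these have boundary dots by Lemma \ref{forests}.
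\end{proof}

\begin{proof}[Proof for $\sigma=-$]
\emph{Step 1: a model for most of the relations.} For a word $s_1\cdots s_n$, take the exterior algebra on $V$ and further generators $\theta_1,\dots,\theta_n$, one for each strand. Write $d_i$ for the left derivative $\partial/\partial\theta_i$. A diagram is a sequence of layers, each containing one generator. We assign a linear map to each layer, carrying along the variables of the other strands.
\begin{itemize}
\item A box $f\in V$ with $i$ strands on its left acts as left multiplication by $f^{(i)}=f+\sum_{j\le i}\partial_{s_j}(f)\theta_j$.
\item The generators $\varepsilon$ and $\Delta$ act as the algebra maps $\theta\mapsto0$ and $\theta\mapsto\theta'+\theta''$. A crossing exchanges two variables.
\item The generator $\eta$ acts as left multiplication by the new variable.
\item The generator $\mu$ acts as $d'-d''$. Its values depend on $\theta',\theta''$ only through $\theta'+\theta''$, which is taken as the variable of the outgoing strand.
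\end{itemize}
These maps satisfy the signed interchange law. Indeed, generators on different strands involve different variables. A box sees the strands at a one-color vertex on its left only through the sum of their variables, and each such vertex intertwines multiplication by this sum, with the sign of its parity.

They also satisfy every relation except \eqref{barbell} and \eqref{oddrel}. The relations \eqref{coalg} and \eqref{needle}, and those for boxes and crossings, are immediate. With $\theta=\theta'+\theta''$, the unit relations read
\[
(d'-d'')\big(\theta'g(\theta)\big)=g(\theta),\qquad (d'-d'')\big(\theta''g(\theta)\big)=-g(\theta).
\]
The two double merges are $(d_2-d_3)(d_1-d_2)$ and $(d_1-d_2)(d_2-d_3)$. All three maps in \eqref{frob} are $d_1-d_2$. Both sides of \eqref{force} are multiplication by $\partial_s(f)\theta$.

\emph{Step 2: marks.} Allow additional layers $d_i$, which we regard as lying on the $i$th strand. For such a diagram from $x$ to $x$, define its \emph{value} by applying it to $1$, setting all $\theta_i=0$, and projecting to $R_x$.

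Let $C$ be a component which does not meet the bottom. At each height, let $N$ be multiplication by the sum of the variables on the strands of $C$. Every layer intertwines $N$, with the sign of its parity, except for a derivative lying on $C$. The lowest layer of $C$ is an $\eta$, and it produces a vector of the form $N\xi$. At the top, a vector in the image of $N$ has value $0$. Hence:
\begin{enumerate}
\item[(i)] If a component misses the bottom and carries no derivative, the value is $0$.
\end{enumerate}

Now suppose that each closed component carries exactly one derivative, and that the other components carry none. On a closed component $C$ we have $d_iN=1-Nd_i$, and the second term has value $0$. So wherever the derivative lies, its effect is to replace $N\xi$ by $\xi$, with a sign for each odd layer in between. Thus the derivative can be moved along $C$, subject only to the sign rule.

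A box $\alpha_s$ beside a component of color $s$ can be moved along that component in the same way. It only has to cross strands of color $u$ equal to or distant from $s$, and for these $\partial_u(\alpha_s)=0$. When it passes the height of another component's derivative, there is an error term in which that derivative is absent. This term vanishes by (i).

A \emph{mark} on the $i$th strand, of color $s$, is the even operator $\alpha_s^{(i)}d_i$. If $D$ is straight, let $\chi_x(D)$ be the value of $D$ with one mark on each closed component. We have shown that this is independent of the positions of the marks. If $D$ is not straight, let $\chi_x(D)=0$. For straight diagrams we also obtain:
\begin{enumerate}
\item[(ii)] The value is $0$ if a box $\alpha_s$ lies beside a component of color $s$ and is not part of that component's mark.
\end{enumerate}
Indeed, if the component is closed, move the box to its mark and use $\alpha_s^2=0$. Otherwise move it to the top, where $\alpha_s=0$ in $R_x$.

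\emph{Step 3: the relations.} Relation \eqref{oddrel} follows from (ii). Relation \eqref{barbell} holds because a marked double dot acts as the box $\alpha_s$. Apart from \eqref{force}, the remaining relations do not change the set of components or their boundary points. For these we place the marks above or below the layers involved, and use Step 1.

Consider \eqref{force}. Let $D_1,D_2$ be the two unbroken diagrams and $D_3$ the broken one. If the break does not disconnect its component, the same argument applies. So suppose that it creates two components $C',C''$. We show that $\chi_x(D_1)=\chi_x(D_2)$ and $\chi_x(D_3)=0$.

For the first equality we may assume that $D_1$ is straight. By Step 1, the difference is a multiple of the value of $D_3$ with the marks of $D_1$. One of $C',C''$ is then unmarked and misses the bottom, so this value is $0$ by (i).

For the second we may assume that $D_3$ is straight. If both $C'$ and $C''$ ran from bottom to top, tightness would give a component of adjacent color separating them. This is impossible, since they face each other across the break. So one of them is closed. Put its mark at the break, where its box lies beside the other component, and apply (ii).

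Thus $\chi_x$ is well defined. It is clearly left $R$-linear, and $\chi_x(\id)=1$.
\end{proof}

\subsection{Proof of the main lemma}

We need a way to remove rings. For a homogeneous ideal $\ida\subset R$ and a commuting set $A$, put $\ida_A=\sum_{B\subset A}\partial_B\ida$. This is an ideal, by the Leibniz rule.

\begin{lemma}\label{rings}
Let $K\subset S$, and suppose that $\alpha_u\partial_u\ida\subset\ida$ for all $u\in K$. Let $D$ be an ordinary diagram with a box from $\ida$ at a point $p$. Suppose that every cycle encloses $p$ and has color in $K$, and that no component has two cycles. Let $A\subset K$ be a commuting set containing the colors of all cycles whose components meet the boundary. Then $D$ is a linear combination of forests, each having a box from $\ida_A$.
\end{lemma}

\begin{proof}
Use induction on the number of cycles. Choose a cycle $\gamma$, of color $u$, whose disk is minimal. Inside it, the colors equal or adjacent to $u$ form trees, which we erase or turn into boxes. Force all the boxes inside $\gamma$ to $p$. This can only break edges distant from $u$, and it preserves the hypotheses. In each term, shrink $\gamma$ until it encloses only the box $g\in\ida$ at $p$. Then break it by (c), leaving $\pm\partial_ug$.

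If the component of $\gamma$ is closed, contract it to $p$. The box becomes $\pm\alpha_u\partial_ug\in\ida$, and induction applies. Otherwise $u\in A$. Another cycle of color equal or adjacent to $u$ would enclose $\gamma$ and cut it off from the boundary, so there is none. Apply induction with $\ida+\partial_u\ida$, $K\cap u^\perp$ and $A\setminus\{u\}$.
\end{proof}

We also need to relate the topology of a diagram to the heap order. Let $D$ be a straight diagram with bottom boundary $x$. Let $L_i$ be the component at position $i$, together with the disks bounded by its cycles. Choose a path $\gamma_i$ from bottom to top in this component. If $i<j$ have equal or adjacent colors, then $L_i$ lies to the left of $\gamma_j$, and $L_j$ lies to the right of $\gamma_i$. By transitivity, the same holds whenever $i\prec j$. Therefore
\begin{equation}\label{separate}
i\prec k\prec j\quad\Longrightarrow\quad\gamma_k\text{ separates }L_i\text{ from }L_j .
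\end{equation}
In particular, if $i$ and $j$ have distant colors and $L_i$ meets $L_j$, then $i$ and $j$ are incomparable.

\begin{proof}[Proof of Lemma \ref{mainlemma}]
First let $\sigma=+$ and let $A$ be obstructed. A circle of color $u$ around a box $g$ equals $g-u(g)$, so $J$ contains every $wy_{st}$. Suppose that $g\cdot\id_{U_B}\in J$ for a commuting set $B$, and let $u\in B^\perp$. Place a $u$-strand on each side of this morphism and slide the right one across $B$. Then close the two $u$-strands around $g$ with a split and a merge. This shows that $\partial_ug\cdot\id_{U_{B\cup\{u\}}}\in J$. By induction, $J$ contains $\partial_A(wy_{st})\cdot\id_{U_A}$. Hence $U_A=0$ in $\TLC^+_1$, and the same holds for every obstructed word.

Now let $x$ be fully commutative, and unobstructed if $\sigma=+$. We claim that for all $\varphi\in J\cap\End(U_x)$,
\begin{equation}\label{claim}
\chi_x(\varphi)=0\ \text{ if }\sigma=-,\qquad\quad\chi_x(\varphi)\in R_+\ \text{ if }\sigma=+ .
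\end{equation}
This proves the lemma, since $\chi_x(\id)=1$ and $\chi_x$ kills maps factoring through shorter words.

By Proposition \ref{reduction}, we may assume that $\varphi$ is a reduced punctured diagram, whose disk has colors $s,t$. Call a leg \emph{long} if its tree meets the boundary. The other legs become dotted. Let $A$ be the set of colors of the rings whose components meet the boundary. These rings have pairwise distant colors, since otherwise one would enclose another. Every ring crosses every long leg, so its color is distant from theirs. We will use that, by Lemma \ref{forests}, $\chi_x$ sends a forest with a box $g$ to a multiple of a $W$-translate of $g$.

\emph{Case 1: both colors have long legs.} Expand $\JW$ and consider one term $D$. Its $m$ trees in $Z$ lie in $m$ distinct components of $D$, all of which are trees.

Suppose one of them is closed, and contract it to a box $\alpha_s$ or $\alpha_t$ in $Z$. Apply Lemma \ref{rings} with $K=\{s,t\}^\perp$ and $\ida=(\alpha_s,\alpha_t)$. This ideal is preserved by $\partial_u$ for $u\in K$, so $\ida_A=\ida$. It lies in $R_+$. For $\sigma=-$ it maps to zero in $R_x$, because $s$ and $t$ occur in $x$. So $D$ satisfies \eqref{claim}.

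Suppose instead that all $m$ components meet the boundary, and that $D$ is straight. They are the only components meeting $Z$, so by \eqref{separate} their positions form a convex set. Then a word equivalent to $x$ has a factor of length $m$ in the letters $s,t$. This factor alternates, by tightness, which contradicts full commutativity. Hence $D$ is not straight, and $\chi_x(D)=0$.

If some color has no long leg and $\sigma=-$, then $\varphi=0$ by Lemma \ref{legs}(2). This completes the odd case. From now on $\sigma=+$, so that $\alpha_u\partial_u=1-u$.

\emph{Case 2: there are no long legs.} Then $\varphi$ is an ordinary diagram with the box $y$ in $Z$, and we may assume it is straight. The sets $L_i$ that contain rings all contain $Z$, so their positions form an antichain. Hence no subset of $A$ is obstructed.

Apply Lemma \ref{rings} with $K=S$ and with $\ida$ generated by $Wy$. By the Leibniz rule, $\ida_A$ is generated by the elements $\partial_B(wy)$ with $B\subset A$ and $w\in W$. They lie in $R_+$ for degree reasons if $|B|\ne m$, and they vanish if $|B|=m$. This gives \eqref{claim}.

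\emph{Case 3: exactly one color, say $s$, has long legs.} By Lemma \ref{legs}(2), $\varphi$ is an ordinary diagram in which $Z$ contains the box $\pm z$ and part of an $s$-colored tree meeting the boundary. We may assume it is straight. As in Case 2, this tree and the rings attached to the boundary give an antichain. So no subset of $A\cup\{s\}$ is obstructed.

Apply Lemma \ref{rings} with $K=s^\perp$ and with $\ida$ generated by $W_Kz$. It remains to show that $\partial_B(wz)=0$ for $w\in W_K$ and $B\subset A$ with $|B|=m-1$. The element $w$ fixes $\alpha_s$ and commutes with $s$, and $\partial_sz=0$. Therefore
\[
0=\partial_{B\cup\{s\}}(wy)=2\,\partial_B(wz).
\]
This suffices if $2\ne0$. In characteristic $2$, note that $wz$ is a form of degree $m-1$ in $\alpha_s$ and $\beta=w\alpha_t$. The operator $\partial_B$ kills the monomials divisible by $\alpha_s$, and
\[
\partial_B(\beta^{m-1})=(m-1)!\prod_{u\in B}\partial_u\beta=0,
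\]
because $m\ge3$.
\end{proof}

\section{Simply-Laced Types}\label{sec-simply}

\subsection{Graded dimensions in the odd category}

Since each $U_s$ is self-dual, the formula $\tau(u_x)=\gdim\Hom(\one,U_x)$, computed in $\TLC_1^-$, defines a trace on $\TL$. Moreover $\gdim\Hom(U_x,U_{x'})=\tau(u_{\bar x}u_{x'})$, where $\bar x$ is the reversed word. Put $r=\dim V$. The last assertion of Proposition \ref{ADE} means that $\tau$ is the unique trace with
\begin{equation}\label{jones}
\tau(u_x)=v^r[2]^{r-d}\qquad\text{for all words $x$ of length $d$ without repeated letters.}
\end{equation}
Up to a scalar, this is the Jones trace in type $A$, and the trace of \cite[Remark 2.5]{Gr} in types $D$ and $E$. In the notation of \cite{E} it is a multiple of $\epsilon_{\mathrm{std}}$, with no contribution from the trivial trace.

\begin{proof}[Proof of Proposition \ref{ADE}]
Let $A$ be a commuting set. By Proposition \ref{reduction} and \eqref{oddrel}, $\Hom(\one,U_A)$ is generated over $R_A$ by the product of the dots. If $g\in R_A$ kills this generator, then merging it into the identity gives $g\cdot\id_{U_A}=0$. So $g=0$, by \eqref{claim}. Hence
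\[
\tau(u_A)=v^{|A|}\gdim R_A,\qquad\gdim\End(U_A)=(1+v^2)^{|A|}\gdim R_A .
\]

We use a result of Fan \cite[Lemma 4.3.1]{Fan}; see also \cite[Remark 3.5]{Gr}. In types $A_n$, $D_n$ and $E_n$, every fully commutative word can be brought to a commuting set by repeating one step. The step is to pass to an equivalent word $st\cdots$ or $\cdots ts$, with $s,t$ adjacent, and delete the outer letter $s$. It does not change $\tau(u_{\bar x}u_x)$, because $u_tu_su_su_t=u_tu_t$. So $\End(U_x)$ is one-dimensional in degree $0$, and $U_x$ is indecomposable. Since $U_sU_tU_s\cong U_s$, every word is a sum of shifts of fully commutative words. By the Krull-Schmidt property, no further summands exist.

Now let $W$ be finite, with independent simple roots. We have proved \eqref{jones} for commuting sets. If $x$ has no repeated letters and is not commuting, some letter $s$ is adjacent to exactly one other letter $t$. Double $s$, move one copy cyclically to the other side of $t$, and use $u_su_tu_s=u_s$. This shows that deleting $t$ multiplies the trace by $[2]$, and \eqref{jones} follows.

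For uniqueness, take a word which cannot be shortened using rotations, commutations, $ss\to s$ and $sts\to s$. Let $n_s$ be the multiplicity of $s$. If $n_s\ge2$, there are at least two letters adjacent to $s$ between any two cyclically successive occurrences of $s$. Thus
\[
\sum_{t\text{ adjacent to }s}n_t\ge2n_s .
\]
Let $Y$ consist of the repeated letters and the letters of the word adjacent to them. The same inequality then holds for every $s\in Y$, with the sum restricted to $Y$. As the symmetric Cartan matrix of $W$ is positive definite, $Y$ is empty. So every trace is determined by its values on words without repeated letters.
\end{proof}

\subsection{When signs are needed}

An \emph{expansion} of a graph replaces each vertex by a nonempty clique, and each edge by all edges between the two cliques.

\begin{prop}\label{classification}
Let the Coxeter graph be connected and simply-laced, with $a_{st}=-1$ for adjacent colors. Then $\TLC^+$ categorifies $\TL$ if and only if at least one of the following holds:
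\begin{enumerate}
\item there are no three pairwise distant colors;
\item the graph is a path or a cycle;
\item $\operatorname{char}\Bbbk=3$ and the graph is an expansion of a path or a cycle;
\item $\operatorname{char}\Bbbk=2$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{eventheorem}, we must decide when there is no obstructed triple, where $y_{st}=\alpha_s\alpha_t(\alpha_s+\alpha_t)$. Case (1) is trivial. In case (4), each permanent is a determinant with dependent columns.

The permanents depend only on the matrix $(a_{st})$. In cases (2) and (3) we may therefore give all colors in the $i$th clique the root $x_i-x_{i+1}$ and the corresponding transposition, with cyclic indices for a cycle. In case (3) this is legitimate because $2=-1$. Then $wy_{st}$ is either a Vandermonde determinant in three variables, or $2(x_i-x_j)^3$. Neither contains a product of three distinct variables. So both are killed by the product of the Demazure operators of three disjoint transpositions.

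Conversely, suppose that none of (1)--(4) holds. Let $s,t$ be adjacent, let $u,u'\in s^\perp$ be distant, and let $\beta\in W_{s^\perp}\alpha_t$. Then
\[
\partial_{\{s,u,u'\}}\big(\alpha_s\beta(\alpha_s+\beta)\big)=4\,\partial_u(\beta)\,\partial_{u'}(\beta).
\]
So it suffices to find such data with $\partial_u(\beta)\partial_{u'}(\beta)\neq0$.

In an induced $D_4$ with center $t$, take $\beta=\alpha_t$. Next, consider an induced \emph{bull}: a triangle $t,t',u$, with $s$ attached to $t$ and $u'$ attached to $t'$. Here $\beta=\alpha_t+\alpha_{t'}$ gives the product $2$.

By \cite[Theorem 1.1]{GJM}, a connected graph with three pairwise nonadjacent vertices and neither of these induced subgraphs is an expansion of a path with at least five vertices, or of a cycle with at least six. In our situation the expansion is nontrivial, and $6\ne0$ in $\Bbbk$. So the graph contains an induced path $1,2,3,4,5$ in which one vertex $j\le3$ is expanded to $\{j,j'\}$. Take $s=5$ and $t=4$, and use the following table.
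\[
\begin{array}{c|l|c|c}
j&\beta&u,u'&\partial_u(\beta)\partial_{u'}(\beta)\\ \hline
1&s_2s_{1'}s_1s_2s_3\alpha_4=\alpha_1+2\alpha_{1'}+3\alpha_2+\alpha_3+\alpha_4&1,3&6\\
2&s_{2'}s_2s_3\alpha_4=\alpha_2+2\alpha_{2'}+\alpha_3+\alpha_4&1,3&6\\
3&s_2s_3\alpha_4=\alpha_2+\alpha_3+\alpha_4&1,3'&3
\end{array}
\]
In each case $\{s,u,u'\}$ is obstructed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} J. Brundan and A. P. Ellis, \emph{Monoidal supercategories}, Comm. Math. Phys. 351 (2017).

\bibitem{E} B. Elias, \emph{A diagrammatic Temperley-Lieb categorification}, arXiv:1003.3416.

\bibitem{E2} B. Elias, \emph{The two-color Soergel calculus}, arXiv:1308.6611.

\bibitem{EK} B. Elias and M. Khovanov, \emph{Diagrammatics for Soergel categories}, Int. J. Math. Math. Sci. (2010).

\bibitem{EW} B. Elias and G. Williamson, \emph{Soergel calculus}, arXiv:1309.0865.

\bibitem{EW2} B. Elias and G. Williamson, \emph{Localized calculus for the Hecke category}, arXiv:2011.05432.

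\bibitem{Fan} C. K. Fan, \emph{Structure of a Hecke algebra quotient}, J. Amer. Math. Soc. 10 (1997).

\bibitem{Go} T. Gobet, \emph{Categorification of the Kazhdan-Lusztig basis of the Temperley-Lieb algebra by bimodules}, arXiv:1212.2336.

\bibitem{GJM} S. Gonz\'alez Hermosillo de la Maza, Y. Jing and M. Masjoody, \emph{On the structure of (claw, bull)-free graphs}, arXiv:1901.00043.

\bibitem{Gra} J. J. Graham, \emph{Modular representations of Hecke algebras and related algebras}, Ph.D. thesis, University of Sydney, 1995.

\bibitem{Gr} R. M. Green, \emph{Generalized Jones traces and Kazhdan-Lusztig bases}, arXiv:math/0509362.

\bibitem{GL} R. M. Green and J. Losonczy, \emph{Fully commutative Kazhdan-Lusztig cells}, arXiv:math/0102003.

\bibitem{Ha} A. Hazi, \emph{Existence and rotatability of the two-colored Jones-Wenzl projector}, arXiv:2302.14476.

\bibitem{HW} X. He and G. Williamson, \emph{Soergel calculus and Schubert calculus}, arXiv:1502.04914.

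\bibitem{KPV} M. Khovanov, K. Putyra and P. Vaz, \emph{Odd two-variable Soergel bimodules and Rouquier complexes}, preprint, 2022.

\bibitem{Lib} N. Libedinsky, \emph{Presentation of right-angled Soergel categories by generators and relations}, J. Pure Appl. Algebra 214 (2010).

\bibitem{ORS} P. Ozsv\'ath, J. Rasmussen and Z. Szab\'o, \emph{Odd Khovanov homology}, Algebr. Geom. Topol. 13 (2013).

\bibitem{Pu} K. Putyra, \emph{A 2-category of chronological cobordisms and odd Khovanov homology}, Banach Center Publ. 103 (2014).

\bibitem{SV} L. Schelstraete and P. Vaz, \emph{Odd Khovanov homology and higher representation theory}, preprint, 2023.

\bibitem{Shi} J.-Y. Shi, \emph{Fully commutative elements and Kazhdan-Lusztig cells in the finite and affine Coxeter groups, I and II}, Proc. Amer. Math. Soc. 131 (2003) and 133 (2005).

\bibitem{St} J. R. Stembridge, \emph{On the fully commutative elements of Coxeter groups}, J. Algebraic Combin. 5 (1996), 353--385.

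\end{thebibliography}

\end{document}
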